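# A counting proof that Lipschitz boxes in Teichmüller space are locally standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Masur and Rafi proved that a quasi-Lipschitz map from a large Euclidean box to the mapping class group, or to Teichmüller space with the Teichmüller or Weil–Petersson metric, sends some large sub-box close to a standard flat. We deduce this from the basic properties of subsurface projections, using one projection inequality and a count of cells in a grid. The proof uses no differentiation theorem, asymptotic cone, realization theorem or embedding in a product of hyperbolic spaces.

## 1. Introduction

Let $S$ be a possibly disconnected surface of finite hyperbolic type. A *box of size $R$* in $\mathbb R^n$ is a product of intervals whose diameter is less than $R$ and whose sides are at least a fixed multiple of $R$. A map $f$ is *$(K,C)$-quasi-Lipschitz* if $d(f(p),f(q))\le K|p-q|+C$. A *standard flat* is a product of preferred paths in the pieces of a multicurve; the definition is recalled in §2.

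**Theorem 1** (Eskin–Masur–Rafi [EMR, Theorem A]). *Let $\mathcal X$ be the mapping class group of $S$ with a word metric, the Teichmüller space of $S$ with the Teichmüller or Weil–Petersson metric, or the pants graph of $S$. For all $n,K,C,R_0$ and $\epsilon_0>0$ there is $R_1$ with the following property. If $B\subset\mathbb R^n$ is a box of size at least $R_1$ and $f\colon B\to\mathcal X$ is $(K,C)$-quasi-Lipschitz, then there is a sub-box $B'$ of size $R'\ge R_0$ such that $f(B')$ lies in the $\epsilon_0R'$-neighbourhood of a standard flat.*

**Previous proofs.** The proof in [EMR] develops a theory of coarse differentiation. It combines this with the Bestvina–Bromberg–Fujiwara embedding [BBF], the realization theorem of [BKMM], and several fellow-travelling results for efficient and preferred paths.

The simplest previous proof I know is that of Behrstock, Hagen and Sisto [BHS, Theorem H and §13], which covers all hierarchically hyperbolic spaces. It constructs gate maps using realization, passes to asymptotic cones, and applies Rademacher's theorem there. These arguments were recently used again in [HS]. The resulting rank bound (Corollary 7 below) also has other proofs in the various cases [BM, Ha, Bo, D3].

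**What is new.** The new contribution is the proof, which works at finite scale and rests on two short lemmas.

* Lemma 4 replaces the theory of gates and their ultralimits. It follows from a single inequality between subsurface projections, inequality (2).
* Lemma 5 replaces differentiation. It counts the cells of a grid on which a map moves appreciably.

No limit is taken. The constants come from an explicit recursion, and the sub-box has size at least a definite fraction of the size of $B$.

**What is borrowed.** We choose a minimal subsurface in which the map makes progress, retract to a path there, and induct on the complement. This is the outline followed in the asymptotic cone by Behrstock–Minsky [BM] and by [BHS]. Lemma 4 is a finite-scale counterpart of the contraction and locally constant retraction theorems of [Be] and [BM]; see also [ABD]. None of those theorems is used. The last step of Lemma 5 is the classical argument that porous sets have measure zero.

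## 2. Background

### Notation

A *domain* is an isotopy class of connected essential subsurfaces of $S$, other than a pair of pants or a peripheral annulus. Components of $S$ are allowed. In the Weil–Petersson case, all annuli are excluded.

We write $V\subset U$ for nesting. An annulus is nested in a non-annular $U$ only if its core is non-peripheral in $U$. For an annulus $U$, the symbol $\partial U$ denotes its core. A curve *cuts* $U$ if it cannot be isotoped off $U$. Two domains *overlap* if they are neither disjoint nor nested. In that case each is cut by a boundary curve of the other.

For a non-annular domain $U$, let $\mathcal C(U)$ be its curve graph. Let $X(U)$ be its marking graph, augmented marking graph or pants graph, in the mapping class group, Teichmüller and Weil–Petersson cases respectively. For an annulus, $X(U)=\mathcal C(U)$ is the annular curve graph in the first case and the horoball over that graph in the second.

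A *system* $\Sigma$ is a set of pairwise disjoint domains. Put $X(\Sigma)=\prod_{U\in\Sigma}X(U)$, with the $\ell^1$ metric $d$. Write $U\subset\Sigma$ if $U$ is nested in a member of $\Sigma$. Regard $S$ as the system of its components other than pairs of pants. Then $X(S)$ is quasi-isometric to $\mathcal X$ [MM2, Br, Ra, D1].

The *weight* of an annulus is $1$. The weight of any other domain is the number of curves in a pants decomposition of it. The weight of a system is the sum over its members. Let $\xi$ be the weight of $S$. Every system has weight at most $\xi$, hence at most $\xi$ members. A strictly decreasing chain of domains has at most $\xi+1$ terms.

For $x\in X(\Sigma)$ and $U\subset\Sigma$, let $x_U\in\mathcal C(U)$ be a point of the subsurface projection of $x$. We write $d_U$ for the distance between projections to $\mathcal C(U)$, of points or of curves cutting $U$. We write $[x,y]_U$ for a geodesic from $x_U$ to $y_U$. Let $x|U\in X(U)$ be the usual *restriction* of $x$ to $U$, defined by surgery. If $U\in\Sigma$, this is just a coordinate of $x$. Restriction to a system is defined coordinatewise.

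Let $\alpha$ be a multicurve in $\Sigma$, meaning that each of its curves is non-peripheral in a non-annular member of $\Sigma$. Cutting along $\alpha$ gives a system $\Sigma_\alpha$. It consists of those complementary components, and those annuli around curves of $\alpha$, that are domains. Its weight is at most that of $\Sigma$. Every $U\subset\Sigma$ either satisfies $U\subset\Sigma_\alpha$ or is cut by a curve of $\alpha$. The *gluing map*
$$\iota_\alpha\colon X(\Sigma_\alpha)\to X(\Sigma)$$
is the usual coarse identification of the product with the set of points whose pants decomposition contains $\alpha$. It is the identity when $\alpha$ is empty.

### Facts used

There is a constant $E\ge1$, depending only on $S$, such that the following hold for all systems $\Sigma$, all $x,y\in X(\Sigma)$ and all $U,V\subset\Sigma$.

**(F1) Hyperbolicity** [MM1]. The space $\mathcal C(U)$ is geodesic and $E$-hyperbolic.

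**(F2) Distance formula** [MM2, Ra, D1]. Let $[t]_T=t$ if $t\ge T$, and $[t]_T=0$ otherwise. For each $T\ge E$, the quantities $d(x,y)$ and $\sum_{U\subset\Sigma}[d_U(x,y)]_T$ agree up to multiplicative and additive constants depending only on $S$ and $T$.

**(F3) Bounded geodesic image** [MM2]. If $V\subsetneq U$ and $d_V(x,y)>E$, then every geodesic $[x,y]_U$ has a vertex that does not cut $V$.

**(F4) Behrstock's inequality** [Be]. If $U$ and $V$ overlap, a curve $\nu$ of $\partial V$ cuts $U$, and a curve $\nu'$ of $\partial U$ cuts $V$, then $\min\{d_U(x,\nu),d_V(x,\nu')\}\le E$.

**(F5) Preferred paths** [MM2, D1]. Any two points of $X(U)$ are joined by a *preferred path*. This is an $(E,E)$-quasi-geodesic whose projection to $\mathcal C(V)$ is an unparametrized $(E,E)$-quasi-geodesic for every $V\subset U$.

**(F6) Restriction and gluing respect projections** ([BM, §§1–2], [BKMM, §2], [D2]). If $U\subset V$, then $d_U(x,x|V)\le E$. For $v\in X(\Sigma_\alpha)$, we have $d_U(\iota_\alpha v,v)\le E$ if $U\subset\Sigma_\alpha$, and $d_U(\iota_\alpha v,\nu)\le E$ if $\nu\in\alpha$ cuts $U$.

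The horoball cases of (F3) and (F4) follow from the usual ones. Curves project to the boundary of the horoball of an annulus $V$, and so does $x$ unless the core of $V$ is a pants curve of $x$. On that boundary, bounded twisting implies bounded distance. If the core $\nu$ is a pants curve of $x$, then $x_U$ does not cut $V$ in (F3), and $d_U(x,\nu)$ is bounded in (F4).

As in [EMR], a **standard flat** in $X(\Sigma)$ is a set
$$\iota_\alpha\Big(\prod_{V\in\Sigma_\alpha}\gamma_V\Big),$$
where $\alpha$ is a possibly empty multicurve and each $\gamma_V$ is a preferred path in $X(V)$.

Besides thin triangles and the Morse lemma, we use one standard fact about $E$-hyperbolic spaces [CDP, Chapter 10].

**(H)** There is $\kappa=\kappa(E)$ with the following property. If $\bar a,\bar b$ are points of a geodesic segment nearest to $a,b$ respectively, and $d(\bar a,\bar b)>\kappa$, then
$$d(a,b)\ge d(a,\bar a)+d(\bar a,\bar b)+d(\bar b,b)-\kappa .$$

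### The statement to be proved

From now on, $|\cdot|$ is the sup norm and cubes are closed and axis-parallel. "$K$-quasi-Lipschitz" means $(K,K)$-quasi-Lipschitz. Constants implicit in $O(\cdot)$ depend only on $S$ unless stated otherwise.

**Theorem 2.** *For all $n$, $K\ge1$ and $0<\epsilon<1$ there is $N\ge1$ with the following property. Let $\Sigma$ be a system, $Q\subset\mathbb R^n$ a cube of side $R\ge N$, and $f\colon Q\to X(\Sigma)$ a $K$-quasi-Lipschitz map. Then some subcube $Q'$ of side $R'\ge R/N$ is mapped within $\epsilon R'$ of a standard flat.*

To deduce Theorem 1, take $\Sigma=S$ and a cube $Q\subset B$ of comparable size. Passing between $\mathcal X$ and $X(S)$ changes distances by fixed multiplicative and additive constants. Choose $\epsilon$ small enough to absorb the former. Then choose $R_1$ so large that $R/N\ge R_0$ and $\epsilon R/N$ exceeds the latter.

We use the distance formula only through the following consequence.

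**Lemma 3.** *Let $a,b\in X(\Sigma)$, and let $a_i,b_i\in X(\Sigma_i)$ for $1\le i\le\ell$. Suppose that for some $c\ge0$ and every $U\subset\Sigma$,*
$$d_U(a,b)\le c+\sum_i d_U(a_i,b_i),$$
*where the $i$-th term is read as $0$ unless $U\subset\Sigma_i$. Then $d(a,b)\le c'\big(1+\sum_i d(a_i,b_i)\big)$, where $c'$ depends only on $S$, $c$ and $\ell$.*

*Proof.* We may assume $\ell\ge1$. Put $T=2c+2\ell E$. If $d_U(a,b)\ge T$, then some $i$ has $d_U(a_i,b_i)\ge d_U(a,b)/(2\ell)\ge E$. Hence $[d_U(a,b)]_T\le2\ell\sum_i[d_U(a_i,b_i)]_E$. Sum over $U$ and apply (F2). ∎

Lemma 3 and (F6) give the following, with constants depending only on $S$.

**(G)** Restriction maps are quasi-Lipschitz, and gluing maps are quasi-isometric embeddings. The point $(\iota_\alpha v)|\Sigma_\alpha$ is within $O(1)$ of $v$. If $\beta$ is a multicurve in $\Sigma_\alpha$, then $\iota_\alpha\circ\iota_\beta$ is within $O(1)$ of $\iota_{\alpha\cup\beta}$.

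## 3. A projection that moves only near a slab

Let $W\subset\Sigma$ be a domain. If $W\in\Sigma$, put $\alpha=\emptyset$. Otherwise let $\alpha$ consist of the curves of $\partial W$ that are non-peripheral in the member of $\Sigma$ containing $W$. In both cases $W\in\Sigma_\alpha$. The system $W^\perp=\Sigma_\alpha\setminus\{W\}$ has smaller weight than $\Sigma$.

The **slab** of a preferred path $\gamma$ in $X(W)$ is
$$Z=\iota_\alpha\big(\gamma\times X(W^\perp)\big)\subset X(\Sigma).$$

**Lemma 4.** *There is $A\ge1$, depending only on $S$, with the following property. Let $x,y\in X(\Sigma)$, $W\subset\Sigma$ and $D\ge1$, and suppose that*
$$d(x|V,y|V)\le D\quad\text{for every domain }V\subsetneq W.$$
*Let $\gamma$ be a preferred path from $x|W$ to $y|W$, with slab $Z$. Then there is a map $r\colon X(\Sigma)\to\gamma$ with $r(x)=x|W$ and $r(y)=y|W$ such that, whenever $d(r(z),r(z'))>AD$,*
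$$d(z,Z)\le A\big(d(z,z')+D\big)\quad\text{and}\quad d(r(z),r(z'))\le A\big(d(z,z')+D\big).$$

*Proof.* By (F6) and the Morse lemma, there is $E_1\ge E$, depending only on $S$, such that for every $U\subset W$ the projection of $\gamma$ to $\mathcal C(U)$ has Hausdorff distance less than $E_1$ from $[x,y]_U$.

Put $g=[x,y]_W$. For $z\in X(\Sigma)$, let $\bar z$ be a point of $g$ nearest to $z_W$. Choose $r(z)\in\gamma$ with $d_W(r(z),\bar z)\le E_1$. We may take $r(x)=x|W$ and $r(y)=y|W$.

**Step 1.** *If $a,b\in\gamma$ and $d_W(a,b)\le c$, then $d(a,b)\le c'D$, where $c'$ depends only on $S$ and $c$.*

This is immediate if $W$ is an annulus. Otherwise, cutting $W$ along one vertex of $[a,b]_W$ produces at most three domains. Doing this for each vertex separately gives domains $V_1,\dots,V_\ell\subsetneq W$, with $\ell\le3(c+1)$.

By (F3), every $U\subsetneq W$ with $d_U(a,b)>E$ is nested in some $V_i$. For such $U$,
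$$d_U(a,b)\le d_U(x,y)+2E_1\le d_U(x|V_i,y|V_i)+4E_1 .$$
Now apply Lemma 3 with the pairs $(x|V_i,y|V_i)$, each of which is at distance at most $D$.

**Step 2.** Fix a large constant $M>\kappa+2E$, depending only on $S$. The one further requirement on $M$ appears in case (d) below.

If $\bar z$ and $\bar z'$ are at most $M$ apart, Step 1 gives $d(r(z),r(z'))\le AD$, provided $A$ is large enough. So assume they are more than $M$ apart. By (H),
$$d_W(z,z')\ge d_W(z,\bar z)+M-\kappa. \tag{1}$$

Let $\mu\in g$ be the point between $\bar z$ and $\bar z'$ at distance $M$ from $\bar z$. Choose $u\in\gamma$ with $d_W(u,\mu)\le E_1$, and put
$$w=r(z),\qquad \hat z=\iota_\alpha(w,\,z|W^\perp)\in Z.$$
By Step 1, $d(w,u)=O(D)$. We claim that for every $U\subset\Sigma$,
$$d_U(z,\hat z)\le d_U(z,z')+d_U(w,u)+O(1), \tag{2}$$
where the middle term is omitted unless $U\subset W$. There are four cases.

**(a) $U\subset W^\perp$.** The left side is at most $2E$, by (F6).

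**(b) $U=W$.** The point $\hat z_W$ is within $E+E_1$ of $\bar z$, so (2) follows from (1).

**(c) A curve $\nu\in\alpha$ cuts $U$.** Then either $W\subsetneq U$ or $U$ overlaps $W$. By (1), $d_W(z,z')>2E$.

If $W\subsetneq U$, then (F3) gives a vertex of $[z,z']_U$ that does not cut $W$. This vertex is within $1$ of $\nu$.

If $U$ overlaps $W$, choose a curve $\nu'$ of $\partial U$ cutting $W$. One of $z,z'$ is more than $E$ from $\nu'$ in $\mathcal C(W)$. By (F4), that point is within $E$ of $\nu$ in $\mathcal C(U)$.

Either way $d_U(z,\nu)\le d_U(z,z')+E$. Since $d_U(\hat z,\nu)\le E$ by (F6), inequality (2) follows.

**(d) $U\subsetneq W$.** In $\mathcal C(W)$, consider the paths
$$P=[z_W,\bar z],\qquad P'=[z'_W,\bar z']\cup[\bar z',\mu],$$
where $[\bar z',\mu]\subset g$. Every point of $P$ has $\bar z$ as a nearest point on $g$. Every point of $P'$ has a nearest point on $g$ that lies in $[\bar z',\mu]$. By (H), the paths $P$ and $P'$ are at least $M-\kappa$ apart.

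By thin triangles, the geodesics $[z|W,w]_W$ and $[z'|W,u]_W$ lie in neighbourhoods of $P$ and $P'$ respectively, of radius bounded independently of $M$. We take $M$ large enough that these two geodesics are more than $2$ apart.

Any two vertices of $\mathcal C(W)$ that do not cut $U$ are at most $2$ apart, since each is equal or adjacent to a fixed curve of $\partial U$. So on one of the two geodesics, every vertex cuts $U$. By (F3) and (F6),
$$d_U(z,w)\le2E\qquad\text{or}\qquad d_U(z',u)\le2E.$$
Since $d_U(w,\hat z)\le E$, the first alternative gives (2) directly. The second gives (2) by the triangle inequality along $z,z',u,w,\hat z$.

This proves (2). Lemma 3 now gives $d(z,\hat z)=O(d(z,z')+D)$, which is the first conclusion.

By symmetry, the same bound holds for $d(z',\hat z')$, where $\hat z'=\iota_\alpha(r(z'),z'|W^\perp)$. Hence $d(\hat z,\hat z')=O(d(z,z')+D)$. Since $\iota_\alpha$ is a quasi-isometric embedding, the second conclusion follows. ∎

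## 4. Counting cells

Fix an integer $k\ge2$, a number $0<\theta<1$, and an integer $m$ with
$$(1-k^{-n})^m<\theta^n. \tag{3}$$
Divide a cube $Q\subset\mathbb R^n$ of side $R$ into $k^n$ equal closed cubes, its *children*. Continue for $m$ generations. The cubes of the last generation are called *cells*, and have side $s=k^{-m}R$. Since $1/k\le1-k^{-n}$, inequality (3) implies $s\le\theta R$.

**Lemma 5.** *Let $L>0$, and let $h$ be a map from $Q$ to a metric space with*
$$d(h(p),h(q))\le L\max\{|p-q|,s\}\quad\text{for all }p,q\in Q.$$
*Suppose that two points of $h(Q)$ are at least $4nL\theta R$ apart. Call a cell* active *if its image has diameter greater than $L\theta s$. Then some cube of the subdivision, of side at least $ks$, contains an active cell in each of its children.*

*Proof.* Rescale the target so that $L=1$. By changing one coordinate at a time, we find $p,q\in Q$ that differ in only one coordinate, say the first, with $d(h(p),h(q))\ge4\theta R$.

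A *row* is a line of $R/s$ cells in the first coordinate direction. Consider the translates $[p,q]+v$ that lie in $Q$ and have $v_1=0$ and $|v|\le\theta R$. The allowed vectors $v$ fill an $(n-1)$-dimensional box with sides at least $\theta R$. So at least $(\theta R/s)^{n-1}$ rows contain such a translate.

The endpoints of each translate have images at least $2\theta R$ apart. This distance is at most the sum of the diameters of the images of the cells in its row. The inactive cells contribute at most $\theta R$ in total, and each active cell contributes at most $s$. So the row has at least $\theta R/s$ active cells. The proportion of active cells in $Q$ is therefore at least $\theta^n$.

If every cube of side at least $ks$ in the subdivision had a child with no active cell, this proportion would be at most $(1-k^{-n})^m$. That contradicts (3). ∎

## 5. Proof of Theorem 2

**Proposition 6.** *For nonempty $\Sigma$, Theorem 2 holds with "slab" in place of "standard flat".*

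*Proof.* **Constants.** Put $L=3AK$ and fix an integer $k\ge2L/\epsilon$. Put $\theta_0=\epsilon/(4nL\xi)$. Given $\theta_j$, choose $m_j$ satisfying (3) for $\theta=\theta_j$, and put
$$\theta_{j+1}=\frac{\theta_j\,k^{-m_j}}{4nL}.$$
Let $N=1/\theta_{\xi+1}$. Given a cube $Q$ of side $R\ge N$, put $D_j=4nL\theta_jR$. Then $D_j\ge R/N\ge1$ for all $j\le\xi+1$.

**Choice of the domain.** If $\operatorname{diam}f(Q)\le\epsilon R$, take $Q'=Q$ and any slab through a point of $f(Q)$. Such a slab exists, with $W\in\Sigma$.

Otherwise choose $x,y\in f(Q)$ with $d(x,y)>\epsilon R=\xi D_0$. Some $W_0\in\Sigma$ has $d(x|W_0,y|W_0)\ge D_0$. For as long as possible, choose
$$W_{i+1}\subsetneq W_i\quad\text{with}\quad d(x|W_{i+1},y|W_{i+1})\ge D_{i+1}.$$
This stops at some $W=W_j$ with $j\le\xi$. Put $\theta=\theta_j$, $m=m_j$, $s=k^{-m}R$ and $D=D_{j+1}$. Then
$$1\le D=\theta s\le s,\qquad d(x|W,y|W)\ge4nL\theta R,$$
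and $d(x|V,y|V)\le D$ for every $V\subsetneq W$. So Lemma 4 provides a slab $Z$ and a map $r$.

**Choice of the subcube.** For all $p,q\in Q$,
$$A\big(d(f(p),f(q))+D\big)\le A\big(K|p-q|+K+s\big)\le L\max\{|p-q|,s\}. \tag{4}$$
Put $h=r\circ f$. By Lemma 4, $d(h(p),h(q))$ is always at most the left side of (4). Also $h(Q)$ contains $x|W$ and $y|W$. So Lemma 5 applies. It gives a cube $Q'$ of side $R'\ge ks\ge R/N$ with an active cell in each child.

An active cell contains points $p,q$ with $d(h(p),h(q))>L\theta s\ge AD$. By Lemma 4 and (4), $d(f(p),Z)\le Ls$. Every point of $Q'$ is within $R'/k$ of such a point $p$. Since $1\le s\le R'/k$, the distance from any point of $f(Q')$ to $Z$ is at most
$$KR'/k+K+Ls\le 2LR'/k\le\epsilon R'.\qquad∎$$

*Proof of Theorem 2.* We prove the theorem for all systems of weight at most $t$, by induction on $t\le\xi$. For $t=0$, the space $X(\Sigma)$ is a point. In the inductive step it suffices to obtain the error $O(\epsilon R')$, since we may then rescale $\epsilon$.

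By (G), there is $K_1$, depending only on $K$ and $S$, such that $p\mapsto f(p)|W^\perp$ is $K_1$-quasi-Lipschitz for every $W\subset\Sigma$. Choose constants in the following order:

* $N_1$ is the constant of the theorem for weight at most $t-1$, with parameters $K_1$ and $\epsilon$;
* $N_2$ is the constant of Proposition 6, with parameters $K$ and $\epsilon/N_1$;
* $N=N_1N_2/\epsilon$.

Let $R\ge N$. Proposition 6 gives a cube $Q''\subset Q$ of side $R''\ge R/N_2\ge N_1$ whose image is within $\epsilon R''/N_1$ of a slab $\iota_\alpha(\gamma\times X(W^\perp))$.

The system $W^\perp$ has weight at most $t-1$. By induction, there is a cube $Q'\subset Q''$ of side $R'\ge R''/N_1$ such that $f(Q')|W^\perp$ is within $\epsilon R'$ of a standard flat $F\subset X(W^\perp)$. Note that $R'\ge R/N$ and $\epsilon R'\ge1$.

Let $p\in Q'$. Since $\epsilon R''/N_1\le\epsilon R'$, there are $w\in\gamma$ and $v\in X(W^\perp)$ with
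$$d\big(f(p),\iota_\alpha(w,v)\big)=O(\epsilon R').$$
Restricting to $W^\perp$ and using (G) gives $d(f(p)|W^\perp,v)=O(\epsilon R')$. Hence $d(v,F)=O(\epsilon R')$, and so $f(p)$ is within $O(\epsilon R')$ of $\iota_\alpha(\gamma\times F)$.

Finally, write $F=\iota_\beta(\prod_V\gamma_V)$. By (G), the set $\iota_\alpha(\gamma\times F)$ is within $O(1)$ of the standard flat $\iota_{\alpha\cup\beta}(\gamma\times\prod_V\gamma_V)$. This proves Theorem 2, and with it Theorem 1. ∎

## 6. The rank bound

For completeness we recall the main application, which follows by a packing argument as in [EMR]. Let $\rho$ be the largest number of pairwise disjoint domains in $S$.

**Corollary 7.** *If $n>\rho$, then for all $K,C$, no sufficiently large box in $\mathbb R^n$ admits a $(K,C)$-quasi-isometric embedding into $\mathcal X$.*

*Proof.* Here constants may depend on $S,n,K,C$, but not on $\epsilon$. Given such an embedding $f$ of a large enough box, Theorem 2 yields a cube $Q'$ of side $R'\ge1/\epsilon$ whose image is within $\epsilon R'$ of a standard flat. By (F5) and (G), this flat is uniformly quasi-isometric to a subset of $\mathbb R^\rho$.

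For a large constant $b$, take a grid of spacing $b\epsilon R'$ in $Q'$ with at least $(b\epsilon)^{-n}$ points. Apply $f$, move to nearby points of the flat, and pass to $\mathbb R^\rho$. The resulting points are $\epsilon R'$-separated and form a set of diameter $O(R')$. Thus $\epsilon^{-n}=O(\epsilon^{-\rho})$, which is false for small $\epsilon$. ∎
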